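# Model-free inference for linear spectral statistics of high-dimensional covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dimension is proportional to the sample size, the bias and variance of a linear spectral statistic depend on the fourth-moment tensor of the population. Existing consistent calibrations assume a particular model for this tensor. We give one explicit estimator that needs no such model. We assume only a variance bound for quadratic forms and two Lindeberg-type conditions. The central limit theorem under these assumptions is also new: it contains a cumulant term absent from the classical formulas, and it covers all centered log-concave laws with bounded covariance. The construction adapts Jiang's partially observed information.

## 1. The problem and previous results

Let $x_1,\dots,x_n$ be independent copies of $x\in\mathbb R^p$, whose law may depend on $n$. Put

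$$\Sigma=Exx^T,\quad c=p/n,\quad y_i=x_i/\sqrt n,\quad Y=(y_1,\dots,y_n),\quad S=YY^T .$$

Let $F_n$ be the Marchenko–Pastur law determined by $c$ and the spectrum of $\Sigma$. The problem is to estimate, from one sample, the distribution of

$$X_n(f)=\operatorname{tr}f(S)-p\int f\,dF_n .$$

The ordinary bootstrap fails in this regime [8]. The best general calibrations known to us are model-specific.

* Lopes, Blandino and Aue [18] assume $x=\Sigma^{1/2}\zeta$, with i.i.d. coordinates having eight moments. They also need kurtosis 3 or a condition on the eigenvectors of $\Sigma$.
* Wang and Lopes [24] assume an elliptical law.
* Dette and Rohde [6] assume i.i.d. components with kurtosis 3, and a known way to select a representative set of coordinates.

Central limit theorems are known for independent components [1, 21], elliptical laws [14] and certain unconditional isotropic laws [11]. Yin and Zhou [25] give an abstract CLT. They assume a stability property of the fourth cumulant, moment bounds of every order, and confinement of the spectrum. Their data-driven correction concerns John's test under sphericity. Local laws under concentration of quadratic forms were recently proved in [10, 19], but these do not identify the order-one fluctuations of $X_n(f)$.

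**What is new.** We prove a CLT and give a consistent calibration without structural assumptions on the fourth moments or the eigenvectors. A single procedure covers the data models of [6, 18, 24], log-concave laws, and laws for which the classical form of the variance is false.

Our test functions are analytic, whereas [18] allows finite smoothness. We do not treat empirical centering, or the larger fluctuation scales also considered in [25].

**The idea.** Jiang [15] writes a variance involving unknown fourth cumulants as the expectation of an observable statistic plus a function of estimable parameters. The observable is weighted to carry exactly the unknown cumulants. We show that only the first two Hoeffding components of a spectral statistic have variances that depend asymptotically on more than the spectrum. Two sums over entries of the Gram resolvent carry this dependence. Their weights are those of the bias-corrected jackknife of Efron and Stein [7].

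## 2. Results

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Assume the following, for a fixed $K$.

**(A)** $p\le Kn$, $\|\Sigma\|\le K$, and $\operatorname{Var}(x^TAx)\le Kn\|A\|^2$ for all real symmetric $A$.

**(B)** For all $\varepsilon>0$ and integers $k\ge0$, with $\xi_k=(x^T\Sigma^kx-\operatorname{tr}\Sigma^{k+1})/n$,

$$nE[\xi_k^2;\,|\xi_k|>\varepsilon]\to0,\qquad n^2\Pr(|x_1^Tx_2|>\varepsilon n)\to0 .$$

Section 8 verifies these conditions in examples. It also shows that consistent calibration is impossible under (A) alone.

Fix a compact interval $\mathcal I\subset[0,\infty)$ containing the supports of all $F_n$. Let $\mathcal D$ be its complement in the Riemann sphere. For $z,w\in\mathcal D$, define

$$b(z)=1-c\int\frac{\lambda\,dF_n(\lambda)}{\lambda-z},\qquad M(z)=(b(z)\Sigma-z)^{-1},\qquad N(z)=b(z)M(z),$$

and $a=a(z,w)=n^{-1}\operatorname{tr}\Sigma N(z)\Sigma N(w)$. With covariances taken without complex conjugation, put

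$$\begin{aligned}
\kappa_1&=n^{-1}\operatorname{Cov}\big(x^TN(z)x,\ x^TN(w)x\big)-2a,\\
\kappa_2&=n^{-2}\operatorname{Cov}\big((x_1^TN(z)x_2)^2,\ (x_1^TN(w)x_2)^2\big)-2a^2,\\
\Psi(z,w)&=-2\log(1-a)+\kappa_1+\tfrac12\kappa_2,\\
\beta(z)&=-\tfrac12\log(1-a(z,z))-\tfrac12\Psi(z,z).
\end{aligned}$$

Logarithms are the branches vanishing at infinity.

A *test function* is a fixed function, holomorphic near $\mathcal I$ and real on the real axis. Let $\gamma$ be a positively oriented ellipse around $\mathcal I$, on and inside which the test functions are holomorphic. Set

$$B_n(f)=-\frac1{2\pi i}\oint_\gamma f'\beta\,dz,\qquad V_n(f,h)=\frac1{(2\pi i)^2}\oint_\gamma\oint_\gamma f'(z)h'(w)\Psi(z,w)\,dz\,dw .\tag{1}$$

**Theorem 1 (CLT).** Assume (A) and (B). Every neighborhood of $\mathcal I$ contains the spectrum of $S$ with probability tending to one. For test functions $f_1,\dots,f_k$, the vector $B=(B_n(f_i))$ and matrix $V=(V_n(f_i,f_j))$ are bounded. Along every subsequence on which they converge, $(X_n(f_i))_i$ converges to the normal law with the limiting mean and covariance.

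To define the estimator, let

$$Q(z)=I_n-Y^T(S-z)^{-1}Y,\qquad P(z)=\frac{Q(z)}{n^{-1}\operatorname{tr}Q(z)},\qquad \hat\rho(z,w)=n^{-1}\operatorname{tr}P(z)P(w)-1 .$$

The *observed part* and the *estimated part* are

$$\begin{aligned}
\hat O(z,w)&=\sum_i(P_{ii}(z)-1)(P_{ii}(w)-1)-\tfrac12\sum_{i\ne j}P_{ij}(z)^2P_{ij}(w)^2,\\
\hat U(z,w)&=2\log(1+\hat\rho)-2\hat\rho+\hat\rho^2+\tfrac12\hat\rho(z,z)\hat\rho(w,w).
\end{aligned}$$

The second depends only on the eigenvalues of $S$. Put

$$\hat\Psi=\hat O+\hat U,\qquad \hat\beta(z)=\tfrac12\log(1+\hat\rho(z,z))-\tfrac12\hat\Psi(z,z).$$

Define $\hat B,\hat V$ by (1) with these kernels. Set them to zero if the kernels are not holomorphic on and outside $\gamma$. For entire test functions any sufficiently large circle may be used, so $\mathcal I$ need not be known.

**Theorem 2 (calibration).** Under (A) and (B), $\hat\Psi-\Psi\to0$ and $\hat\beta-\beta\to0$ in probability, uniformly on compact subsets of $\mathcal D^2$ and $\mathcal D$. Hence $\hat B-B\to0$ and $\hat V-V\to0$ in probability.

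The Lévy–Prohorov distance between the law of $(X_n(f_i))_i$ and $N(\hat B,\hat V_+)$ tends to zero in probability, where $\hat V_+$ is the positive part of $\hat V$. If $\liminf V_n(f,f)>0$, then

$$\frac{X_n(f)-\hat B(f)}{\hat V(f,f)^{1/2}}\Rightarrow N(0,1).$$

The next result gives a confidence interval of bounded length for $\log\det\Sigma$. The Gaussian case is treated in [3].

**Corollary 3.** Suppose $\Sigma$ is invertible, $c$ stays in a compact subset of $(0,1)$, and $\Sigma^{-1/2}x$ satisfies (A) and (B). Put $h_{ij}=y_i^TS^{-1}y_j$ and

$$\hat v=\frac{\sum_i(h_{ii}-c)^2}{(1-c)^2}-\frac{\sum_{i\ne j}h_{ij}^4}{2(1-c)^4}-2\log(1-c)-\frac{2c}{1-c}+\frac{3c^2}{2(1-c)^2}.$$

Then

$$\hat v^{-1/2}\Big\{\log\det S+p+(n-p+\tfrac12)\log(1-c)+\tfrac12\hat v-\log\det\Sigma\Big\}\Rightarrow N(0,1).$$

## 3. Preliminaries

Constants $C$ do not depend on $n$, and $y=x/\sqrt n$. We use the Efron–Stein inequality in the form $\operatorname{Var}Z\le\sum_jE(Z-Z_j)^2$, where $Z_j$ is any variable not depending on the $j$th independent input.

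### 3.1 Deterministic facts

For $z\in\mathbb C^+$, the Stieltjes transform $m(z)=-b(z)/z$ of $(1-c)\delta_0+cF_n$ is the unique solution in $\mathbb C^+$ of

$$z=-1/m+n^{-1}\operatorname{tr}\Sigma(I+m\Sigma)^{-1};\tag{2}$$

see [23]. It follows that $\operatorname{tr}M=p\int(\lambda-z)^{-1}dF_n$ and $1/b=1+n^{-1}\operatorname{tr}\Sigma M$.

For each eigenvalue $\sigma$ of $\Sigma$, the function $(\sigma b-z)^{-1}$ preserves $\mathbb C^+$ and is asymptotic to $-1/z$. It is therefore the Stieltjes transform of a probability measure. These measures average to $F_n$, so they are supported in $\mathcal I$. Thus $M$, $b$ and $1/b$ are holomorphic and locally bounded on $\mathcal D$, uniformly in $n$.

Define $\rho=\rho(z,w)$ by

$$b(z)b(w)(1+\rho)=1-c+c\int\frac{zw\,dF_n(\lambda)}{(\lambda-z)(\lambda-w)} .\tag{3}$$

Subtracting (2) at $z$ and $w$ gives $(1-a)(1+\rho)=1$. Hence $1-a$ is locally bounded away from zero. Since $\mathcal D$ is simply connected, $\log(1-a)$ is well defined and locally bounded. For $z,w<0$ we have $0<b\le1$ and $0\le a<1$.

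### 3.2 Truncation

Let $R=K^2+1$ and $\tilde y=y1_{\{|y|^2\le R\}}$. By (B) with $k=0$,

$$nE[|y|^4;\,|y|^2>R]\to0.\tag{4}$$

So the two samples agree with probability tending to one, $\Sigma-\tilde\Sigma$ has trace norm $o(1)$, and (A) and (B) persist.

The law $F_n$ is that of $W^{1/2}\Sigma W^{1/2}$, where $W$ is a free Poisson element of bounded norm, free from the $p\times p$ matrices. Truncation therefore moves its support by $o(1)$. By the resolvent identity it changes $\operatorname{tr}M$, $b$, $M$ and $p\int f\,dF_n$ by $o(1)$.

By (4), $\kappa_1$ changes by $o(1)$. The tensor $Ey^{\otimes4}$ changes by $o(1/n)$ in Frobenius norm, and Lemma 4 below gives $\|E\tilde y^{\otimes4}\|_F=O(1/n)$. Hence $\kappa_2$ also changes by $o(1)$.

After enlarging $\mathcal I$ arbitrarily little, **we assume $|y|\le C$ in Sections 3–7.**

### 3.3 Moments

Let $\Gamma$ be the covariance operator of $\sqrt n\,yy^T$, acting on matrices with the Frobenius inner product. Write

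$$\Phi(A,A')=\langle A,\Gamma A'\rangle=n\operatorname{Cov}(y^TAy,y^TA'y).$$

By (A), $|\Phi(A,A')|\le C\|A\|\|A'\|$, also for complex matrices.

**Lemma 4.** Uniformly over $\|A\|\le1$ and $|u|\le1$,

$$E|y_1^TAy_2|^4=O(n^{-2}),\qquad E|y_1^TAy_2|^6=o(n^{-2}),\qquad E|u^Ty|^4=o(n^{-1}).$$

Moreover, $\|\Gamma\|_F\le C$ and $\|\Gamma\|\to0$.

*Proof.* We use the noncommutative little Grothendieck theorem of Pisier and Haagerup [12, 22]. For a bounded linear map $T$ from a $C^*$-algebra to a Hilbert space, it gives states $\varphi_1,\varphi_2$ such that

$$\|TA\|^2\le\|T\|^2\{\varphi_1(A^*A)+\varphi_2(AA^*)\}.$$

Apply it to $TA=\sqrt n\,(y^TAy-Ey^TAy)$. Take $A=y_2y_2^T$ and average over $y_2$:

$$nE\operatorname{Var}\big((y_1^Ty_2)^2\mid y_2\big)\le C\|\Sigma\|/n .$$

The conditional mean is $O(1/n)$, so $E(y_1^Ty_2)^4=O(n^{-2})$. Splitting at $|y_1^Ty_2|=\varepsilon$ and using (B) gives $E(y_1^Ty_2)^6=o(n^{-2})$.

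It suffices to treat real $A$ and $u$. Let $T_r=Ey^{\otimes r}$. Then

$$E(y_1^TAy_2)^r=\langle T_r,A^{\otimes r}T_r\rangle\le\|T_r\|_F^2=E(y_1^Ty_2)^r .$$

Also $E(u^Ty)^6\le\|T_6\|_F=o(1/n)$ and $E(u^Ty)^2\le K/n$. Cauchy–Schwarz gives the third bound.

As operators, $0\le\Gamma\le nT_4$, so $\|\Gamma\|_F\le C$. Finally, split a symmetric $A$ with $\|A\|_F=1$ according to whether its eigenvalues exceed $\varepsilon$ in modulus. The large part has trace norm at most $1/\varepsilon$. Thus $\Phi(A,A)^{1/2}\le C\varepsilon+o(1)/\varepsilon$, which proves $\|\Gamma\|\to0$. ∎

In particular, $\Psi$ and $\beta$ are locally bounded.

### 3.4 Resolvent bounds

Let $G=(S-z)^{-1}$, and let $G_J$ omit the observations in $J$. We have $Q=-z(Y^TY-z)^{-1}$. The principal block of $Q$ on $J$ is the inverse of $I+(y_i^TG_Jy_j)_{i,j\in J}$, and

$$G=G_i-Q_{ii}G_iy_iy_i^TG_i,\qquad Gy_i=Q_{ii}G_iy_i .\tag{5}$$

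Suppose a Banach-space-valued function $h$ is holomorphic on a closed disc with real center $t$ and radius $r$. Cauchy's formula for $((\zeta-t)^2-r^2)^kh(\zeta)$ gives

$$\sup_{|z-t|\le r/2}\|h(z)\|\le C_{k,r}\oint_{|\zeta-t|=r}|\operatorname{Im}\zeta|^k\|h(\zeta)\|\,|d\zeta| .\tag{6}$$

**Lemma 5.** For $z$ in a bounded set with $\eta=|\operatorname{Im}z|>0$, and deterministic $\|A\|\le1$,

$$\|\operatorname{tr}A(G-M)\|_{L^2}+\sqrt n\,\|Q_{11}-b\|_{L^2}+\sqrt n\,\|Q_{12}\|_{L^4}\le C\eta^{-C},$$

and $\|EG-M\|\le o(1)\eta^{-C}$. At each fixed $z<0$, the same bounds hold without the powers of $\eta$.

*Proof.* Take $\operatorname{Im}z>0$, and let $O_*$ hide factors $C\eta^{-C}$. All resolvents, and $Q$, have norm $O_*(1)$.

Given the other observations, $y_1^TG_1y_1$ has variance $O_*(1/n)$. So does $Q_{11}=(1+y_1^TG_1y_1)^{-1}$, by the identity for a difference of reciprocals. By (5) and Efron–Stein, $\operatorname{tr}AG$ and $\operatorname{tr}AG_1$ have variance $O_*(1)$. Hence $y_1^TG_1Ay_1$ and $Q_{11}$ have unconditional variance $O_*(1/n)$.

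Put $\bar b=EQ_{11}$ and $\bar M=(\bar b\Sigma-z)^{-1}$. Since $\operatorname{Im}\bar b\le0$, we have $\|\bar M\|\le1/\eta$. The identity $G-\bar M=\bar M(\bar b\Sigma-S)G$ gives

$$E\operatorname{tr}A(G-\bar M)=\bar b\,E\operatorname{tr}A\bar M\Sigma(G-G_1)-n\operatorname{Cov}(Q_{11},y_1^TG_1A\bar My_1)=O_*(1).\tag{7}$$

Taking expectations in $Q_{11}(1+y_1^TG_1y_1)=1$ now gives

$$\bar b\,(1+n^{-1}\operatorname{tr}\Sigma\bar M)=1+O_*(1/n).$$

The function $\bar m=-\bar b/z$ is the Stieltjes transform of a law on $[0,\infty)$ with bounded mean, so $\operatorname{Im}\bar m\ge\eta/C$. Thus $\bar m$ solves (2) with $z$ replaced by $z+\delta$, where $\delta=O_*(1/n)$.

We conclude as in [13]. If $|\delta|<\eta/2$, uniqueness gives $\bar m=m(z+\delta)$. Otherwise $|\bar m-m|\le2/\eta\le4|\delta|/\eta^2$. In both cases $\bar b-b$ and $\|\bar M-M\|$ are $O_*(1/n)$. This proves the first two bounds.

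For the third, (5) gives $|Q_{12}|\le O_*(1)|y_1^TG_{12}y_2|$, and Lemma 4 applies.

For $\|EG-M\|$, take $A=uv^T$ in (7). The first term is $O_*(1/n)$. The second is $n\cdot O_*(n^{-1/2})\cdot o(n^{-1/2})$, by Lemma 4. The statements for $z<0$ follow from (6). ∎

By (5), the bounds on $\operatorname{tr}A(G-M)$ and $EG-M$ also hold for $G_J$ when $|J|$ is bounded.

## 4. The covariance

In Sections 4–6 we fix $z,w<0$. A prime denotes evaluation at $w$ instead of $z$. Put

$$L=\log\det(I-S/z),\qquad \Pi_d=\prod_{i\le d}(1-E_i),\qquad \Delta_d=\Pi_dL,$$

where $E_i$ integrates over $y_i$ only. Let $\mathcal F_k=\sigma(y_1,\dots,y_k)$.

For $d\in\{1,2,3\}$ and $i,j\le d$, write

$$H=G_{\{1,\dots,d\}},\qquad q_{ij}=y_i^THy_j,\qquad e_i=1+q_{ii}-1/b,\qquad \tau=q_{12}q_{23}q_{31}.$$

These quantities are bounded. By Lemma 5,

$$e_1=(1-E_1)q_{11}+O_{L^2}(1/n),\qquad Ee_1^2=O(1/n).\tag{8}$$

**Lemma 6.** We have

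$$Ee_1^4=o(n^{-1}),\quad Eq_{12}^4e_1^2=o(n^{-2}),\quad Eq_{12}^4q_{13}^4=o(n^{-3}),\quad E\tau^2e_1^2=o(n^{-3}).\tag{9}$$

Consequently, with $d=1,2,3$ respectively,

$$\begin{aligned}
\Delta_1&=b\,\Pi_1q_{11}+o_{L^2}(n^{-1/2}),\\
\Delta_2&=-b^2\,\Pi_2q_{12}^2+o_{L^2}(n^{-1}),\\
\Delta_3&=2b^3\tau+o_{L^2}(n^{-3/2}).
\end{aligned}\tag{10}$$

*Proof.* For the first bound it suffices, by (8), to show $n\Pr(|e_1|>\varepsilon)\to0$. Write

$$e_1=(1-E_1)y_1^TMy_1+y_1^T(EH-M)y_1+y_1^T(H-EH)y_1 .$$

The matrix $M$ can be approximated in norm, to any fixed accuracy, by polynomials in $\Sigma$ with bounded degrees and coefficients. So (B) handles the first term. The second is uniformly $o(1)$.

Given $y_1$, expand the third as a martingale in the $y_j$, $j>d$. Deleting $y_j$ changes $y_1^THy_1$ by at most $(y_1^TH_jy_j)^2$, where $H_j$ also omits $y_j$. By Lemma 4, the predictable variation is uniformly $o(1)$ and has mean $O(1/n)$. The fourth moments of the increments sum to $o(1/n)$. The Burkholder–Rosenthal inequality gives fourth moment $o(1/n)$, as required.

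The other bounds in (9) follow from the uniform estimate $E[q_{12}^4\mid y_1,H]=o(1/n)$. For the last one, use

$$E[\tau^2\mid y_1,H]\le E[q_{12}^4\mid y_1,H]\,E[q_{23}^4\mid H]^{1/2}=o(n^{-2}).$$

To prove (10), note that $L$ equals $\log\det(I+(q_{ij}))$ plus a term independent of $y_1,\dots,y_d$. The operator $\Pi_d$ kills every term omitting one of these vectors. For $d=1$, use $\log(1+q_{11})=-\log b+be_1+O(e_1^2)$.

Put $r_{ij}=q_{ij}/\sqrt{(1+q_{ii})(1+q_{jj})}$. For $d=2$, the surviving term is

$$\log(1-r_{12}^2)=-b^2q_{12}^2+O\big(q_{12}^2(|e_1|+|e_2|)+q_{12}^4\big).$$

For $d=3$, it is

$$\log\frac{1-\sum_{i<j}r_{ij}^2+2r_{12}r_{23}r_{31}}{\prod_{i<j}(1-r_{ij}^2)}=2b^3\tau+O\Big(|\tau|\sum_i|e_i|+\sum_{i,j,k\text{ distinct}}q_{ij}^2q_{ik}^2\Big).$$

The arguments of the logarithms are bounded above and below because $I\le I+(q_{ij})\le CI$. Lemma 4 and (9) control the errors. Finally, $E_1\tau=n^{-1}q_{23}\,y_2^TH\Sigma Hy_3=O_{L^2}(n^{-2})$, so $\Pi_3\tau=\tau+O_{L^2}(n^{-2})$. ∎

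The next computation follows [1].

**Lemma 7.** Let $H,H'$ be resolvents at $z,w$ of two samples of size $n-d$ that share $k$ observations and are otherwise independent. Uniformly in $k$,

$$\theta:=\frac{bb'}n\operatorname{tr}\Sigma H\Sigma H'=\frac{a}{1-ak/n}+o_{L^2}(1).$$

*Proof.* Substitute $H=M+M(b\Sigma-\sum_iy_iy_i^T)H$. By Lemma 5, the first term contributes $a+o_{L^2}(1)$. The rest contributes

$$\frac{bb'}n\Big\{b\operatorname{tr}\Sigma M\Sigma H\Sigma H'-\sum_iy_i^TH\Sigma H'\Sigma My_i\Big\}.$$

Remove $y_i$ from the resolvents using (5). With errors $O_{L^2}(n^{-1/2})$, replace each quadratic form by its conditional mean, and each factor $Q_{ii}$ by $b$ or $b'$.

Every summand gives $(b/n)\operatorname{tr}\Sigma M\Sigma H\Sigma H'$, and these terms cancel the first trace. Each shared observation gives, in addition,

$$-bb'\,(n^{-1}\operatorname{tr}\Sigma H\Sigma H')(n^{-1}\operatorname{tr}\Sigma H'\Sigma M).$$

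Therefore $\theta=a+(k/n)a\theta+o_{L^2}(1)$. Since $1-a\ge1/C$, the claim follows. ∎

**Proposition 8.** Let $g(r)=-2\log(1-ra)+\kappa_1r+\kappa_2r^2/2$. Up to errors $o(1)$,

$$\begin{aligned}
\operatorname{Cov}(L,L')&=g(1)=\Psi(z,w),\\
nE\Delta_1\Delta_1'&=g^{(1)}(1)=2\rho+\kappa_1+\kappa_2,\\
n^2E\Delta_2\Delta_2'&=g^{(2)}(1)=2\rho^2+\kappa_2 .
\end{aligned}$$

*Proof.* Put $g_k=\operatorname{Cov}(E[L\mid\mathcal F_k],E[L'\mid\mathcal F_k])$, and let $\nabla$ be the forward difference in $k$. The Hoeffding decomposition gives $g_k=\sum_{j\ge1}\binom kj s_j$, where $s_j$ is the covariance of the components indexed by a fixed $j$-set. Hence

$$\nabla^dg_k=E\big\{E[\Delta_d\mid\mathcal F_{k+d}]\,E[\Delta'_d\mid\mathcal F_{k+d}]\big\}.\tag{11}$$

*Third differences.* Evaluate (11) for $d=3$ by resampling the $y_j$, $j>k+3$, in the primed factor. Viewing $T_4$ as an operator on $\mathbb R^p\otimes\mathbb R^p$,

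$$n^3E[\tau\tau'\mid H,H']=\operatorname{tr}\big[\{nT_4(H\otimes H')\}^3\big],\qquad nT_4=n^{-1}(\operatorname{vec}\Sigma)(\operatorname{vec}\Sigma)^T+\Gamma .$$

The rank-one term has bounded norm, while $\operatorname{tr}\Gamma^3\le\|\Gamma\|\|\Gamma\|_F^2\to0$. By Hölder's inequality for Schatten norms, the trace equals $(n^{-1}\operatorname{tr}\Sigma H\Sigma H')^3+o(1)$. In particular, $E\tau^2=O(n^{-3})$. Lemmas 6 and 7 now give, uniformly in $k$,

$$n^3\nabla^3g_k=\frac{4a^3}{(1-ak/n)^3}+o(1)=g^{(3)}(k/n)+o(1).\tag{12}$$

*Initial values.* Clearly $g_0=0$. By (10) and $\|EH-M\|\to0$,

$$n\nabla g_0=\Phi(N,N')+o(1)=g^{(1)}(0)+o(1).$$

For $d=2$, put $H^\circ=H-EH$ and $\mathcal V=E[H^\circ\otimes H^\circ]$. Then

$$E[q_{12}^2\mid\mathcal F_2]=(y_1^T(EH)y_2)^2+\langle y_1y_1^T,\mathcal V(y_2y_2^T)\rangle .$$

With $\tilde H$ an independent copy, Lemma 5 gives $\|\mathcal V\|_F^2=E(\operatorname{tr}H^\circ\tilde H^\circ)^2\le C$. After applying $\Pi_2$, the last term therefore has $L^2$ norm

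$$n^{-1}\|\Gamma^{1/2}\mathcal V\Gamma^{1/2}\|_F=o(1/n).$$

By Lemma 4, replacing $EH$ by $M$ in the first term costs $o_{L^2}(1/n)$. For any bounded symmetric $A$ independent of $y_1,y_2$, (A) gives

$$\Pi_2(y_1^TAy_2)^2=(y_1^TAy_2)^2-n^{-2}\operatorname{tr}\Sigma A\Sigma A+O_{L^2}(n^{-3/2}).\tag{13}$$

Thus $n^2\nabla^2g_0=2a^2+\kappa_2+o(1)=g^{(2)}(0)+o(1)$.

Summing (12) three times gives $n^d\nabla^dg_k=g^{(d)}(k/n)+o(1)$, uniformly, for $d=2,1,0$. Take $k=n-d$. ∎

The proposition yields a decomposition of Jiang's type:

$$\Psi=\{g^{(1)}(1)-\tfrac12g^{(2)}(1)\}+\{2\log(1+\rho)-2\rho+\rho^2\}.$$

Both unknown cumulants lie in the first bracket.

## 5. Normality and the mean

**Proposition 9.** At any finite set of negative arguments, the variables $L-EL$ are jointly asymptotically normal with covariance $\Psi$, along subsequences where this covariance converges.

*Proof.* Put $A_k=E[G_k\mid\mathcal F_{k-1}]$. By (10) and orthogonality of martingale differences,

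$$L-EL=b\sum_k(1-E_k)y_k^TA_ky_k+o_{L^2}(1).$$

The first bound in (9) gives Lyapunov's condition. The predictable covariation is $bb'n^{-1}\sum_k\Phi(A_k,A_k')$, and its mean is $\Psi+o(1)$ by Proposition 8.

We have $\Phi(A_k,A_k')=E[\Phi(H,H')\mid\mathcal F_{k-1}]$ for two samples sharing $y_1,\dots,y_{k-1}$. By the martingale CLT, it suffices to prove $\operatorname{Var}\Phi(H,H')\to0$, uniformly in the overlap.

Delete one observation $y$ wherever it occurs, obtaining $H_0,H_0'$. Put $u=H_0y$ and $u'=H_0'y$. By (5), $\Phi(H,H')$ changes by at most

$$|\Phi(uu^T,H_0')|+|\Phi(H_0,u'u'^T)|+|\Phi(uu^T,u'u'^T)| .$$

The first expression is the quadratic form $y^TH_0(\Gamma H_0')H_0y$. Its conditional mean is $\Phi(H_0\Sigma H_0,H_0')/n=O(1/n)$. Its conditional variance is at most

$$Cn^{-1}\|\Gamma\|\,\|\Gamma H_0'\|_F^2\le Cn^{-1}\|\Gamma\|^2\,\Phi(H_0',H_0')=o(1/n).$$

The second expression is treated in the same way.

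By Lemma 4, $\Phi(uu^T,uu^T)$ is uniformly $o(1)$ and has mean $O(1/n)$. Cauchy–Schwarz then shows that the third expression has second moment $o(1/n)$. There are at most $2n$ inputs, so Efron–Stein completes the proof. ∎

For the mean, we use the fact that the expected characteristic polynomial depends only on $\Sigma$. This fact is also central in [20].

**Proposition 10.** With $L_0=p\int\log(1-\lambda/z)\,dF_n$, we have $EL-L_0=\beta(z)+o(1)$.

*Proof.* Let $Z=e^L$ and $Z_k=E[Z\mid\mathcal F_k]$. Write $Z=Z^{(k)}(1+y_k^TG_ky_k)$, where $Z^{(k)}\le Z$ does not depend on $y_k$. Then $Z_k-Z_{k-1}$ is a centered quadratic form in $y_k$, whose matrix has norm at most $Z_{k-1}/|z|$. By (A),

$$EZ_k^2\le(1+C/n)EZ_{k-1}^2 .$$

Thus $Z/EZ$ is bounded in $L^2$.

Pass to a subsequence on which $\Psi(z,z)\to v$ and $EL-\log EZ\to\mu\in[-\infty,0]$. By Proposition 9, $Z/EZ\Rightarrow\exp(\mu+N(0,v))$. Uniform integrability forces this limit to have mean one. Therefore

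$$EL=\log EZ-\tfrac12\Psi(z,z)+o(1).\tag{14}$$

By the Cauchy–Binet formula,

$$EZ=\sum_{k\le n}\frac{n!}{(n-k)!\,n^k}\,|z|^{-k}\operatorname{tr}\Lambda^k\Sigma ,$$

where $\operatorname{tr}\Lambda^k\Sigma$ is the $k$th elementary symmetric function of the eigenvalues.

Let $T$ be the sum of a Poisson$(nb)$ variable and independent Bernoulli variables whose parameters are the eigenvalues of $\Sigma N$. The preceding formula becomes

$$EZ=n!\,(nb)^{-n}e^{nb}\det(I-b\Sigma/z)\Pr(T=n).$$

Since $\operatorname{tr}\Sigma N=n(1-b)$, the variable $T$ has mean $n$ and variance $n(1-a(z,z))$. Its characteristic function has modulus at most $e^{-nb(1-\cos t)}$. The CLT, Fourier inversion and dominated convergence give

$$\Pr(T=n)\sim\{2\pi n(1-a(z,z))\}^{-1/2}.$$

By Stirling's formula,

$$\log EZ=\big[\log\det(I-b\Sigma/z)+n(b-1-\log b)\big]-\tfrac12\log(1-a(z,z))+o(1).$$

The partial derivative of the bracket in $b$ is $\operatorname{tr}\Sigma M+n-n/b=0$. Its total derivative in $z$ is thus $-\operatorname{tr}M-p/z$, which is also the derivative of $L_0$. Both vanish at $-\infty$, so the bracket equals $L_0$. Now use (14). ∎

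## 6. The observed part

**Proposition 11.** Put

$$O_1=\sum_i(Q_{ii}-b)(Q_{ii}'-b'),\qquad O_2=\sum_{i\ne j}Q_{ij}^2Q_{ij}'^2 .$$

Up to errors $o_{L^2}(1)$,

$$\frac{O_1}{bb'}=2\rho+\kappa_1+\kappa_2,\qquad \frac{O_2}{(bb')^2}=2\rho^2+\kappa_2+\rho(z,z)\rho(w,w).\tag{15}$$

*Proof. Expectations.* The block formula for $Q$, Lemmas 6 and 7, (8) and (13) give

$$(Q_{11}-b)/b=-\Delta_1+o_{L^2}(n^{-1/2}),\qquad Q_{12}^2/b^2=-\Delta_2+\rho(z,z)/n+o_{L^2}(n^{-1}).$$

Since $E\Delta_2=0$, Proposition 8 gives (15) in expectation.

*Variances.* By symmetry and Efron–Stein, it suffices to approximate each $O_l$, within $o_{L^2}(n^{-1/2})$, by a variable not depending on $y_n$.

Let a superscript $-$ denote deletion of $y_n$. By (5), for $i,j<n$,

$$Q_{ij}=Q^-_{ij}+v_iv_j,\qquad Q_{in}=-\sqrt{Q_{nn}}\,v_i,\qquad v=\sqrt{Q_{nn}}\,Wy_n .$$

Here $W=(Y^-)^TG_n$ is bounded and independent of $y_n$, and $1/C\le Q_{nn}\le1$. For any matrix $D$ independent of $y_n$, the form $y_n^TW^TDWy_n$ has

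$$\text{conditional mean }O(\|D\|_F/\sqrt n),\qquad\text{conditional variance }O(\|\Gamma\|\,\|D\|_F^2/n).\tag{16}$$

Let $s=\sum_i(v_i^4+v_i'^4)$, which is bounded. The block formula with $d=2$ gives $|Q_{12}|\le|q_{12}|$. With $d=3$ it gives

$$|Q_{12}Q_{13}|\le C(|q_{12}q_{13}|+|q_{12}q_{23}|+|q_{13}q_{23}|).$$

By Lemma 4 and (9), $nEQ_{12}^8+n^2EQ_{12}^4Q_{13}^4=o(1/n)$. Hence $Es^2=o(1/n)$.

Expanding $O_2$ gives

$$O_2-O_2^-=2\sum_{i\ne j}Q^-_{ij}Q'^-_{ij}\big(Q'^-_{ij}v_iv_j+Q^-_{ij}v_i'v_j'\big)+O(s).$$

For the remainder we used $2v_i^2v_j^2\le v_i^4+v_j^4$ and the fact that the rows of $Q^-,Q'^-$ have Euclidean norm at most one. The two coefficient matrices have expected squared Frobenius norm $o(1)$, by the sixth-moment bound of Lemma 4. So (16) gives $E(O_2-O_2^-)^2=o(1/n)$.

For $O_1$, let $D=\operatorname{diag}(Q^-_{ii}-b)$, so that $E\|D\|_F^2\le C$. Then

$$O_1-O_1^-=(Q_{nn}-b)(Q'_{nn}-b')+v^TD'v+v'^TDv'+O(s).$$

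The first term has second moment $o(1/n)$, by (9). In the next term, replace $y_n^TW^TD'Wy_n$ by its conditional mean, and then $Q_{nn}$ by $E_nQ_{nn}$. By (16), these replacements have mean squared errors $o(1/n)$ and $O(n^{-2})$. The result does not depend on $y_n$. The third term is treated in the same way. ∎

## 7. Proofs of the main results

**No outliers.** We use the method of Haagerup and Thorbjørnsen [13]. On $\mathbb C\setminus[0,\infty)$,

$$\partial_z(L-L_0)=-\operatorname{tr}(G-M).$$

Lemma 5, Proposition 10 and Vitali's theorem show that $E\operatorname{tr}(G-M)+\partial_z\beta\to0$ there.

Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one near $\mathcal I$, and compactly supported in a given neighborhood of $\mathcal I$. Choose a compactly supported smooth extension $\tilde\chi$ to $\mathbb C$, equal to one near $\mathcal I$, with $|\bar\partial\tilde\chi|\le C|\operatorname{Im}z|^k$ for large $k$. The Helffer–Sjöstrand formula and dominated convergence give

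$$EX_n(\chi)=\frac1\pi\int\bar\partial\tilde\chi\;E\operatorname{tr}(G-M)\,d^2z=-\frac1\pi\int\bar\partial\tilde\chi\;\partial_z\beta\,d^2z+o(1).$$

By Stokes' theorem, the last integral is a multiple of $\oint\partial_z\beta\,dz=0$. But $-X_n(\chi)=\operatorname{tr}(1-\chi)(S)$ dominates the number of eigenvalues outside the neighborhood. The expected number of these eigenvalues therefore tends to zero.

**Uniform bounds.** On the event that there are no outliers, apply (6), Cauchy's formula and Lemma 5, using the maximum principle near infinity. Uniformly on compact subsets of $\mathcal D$,

$$|\operatorname{tr}(G-M)|+\sum_i|Q_{ii}-b|^2+\sum_{i\ne j}|Q_{ij}|^4=O_P(1).\tag{17}$$

In particular, simultaneously for all $f$ holomorphic on and inside $\gamma$,

$$|X_n(f)|\le O_P(1)\sup_\gamma|f| .\tag{18}$$

**Proof of Theorem 1.** For $z<0$ outside $\gamma$, let $f_z(\lambda)=\log(1-\lambda/z)$. Cauchy's formula gives $B_n(f_z)=\beta(z)$ and $V_n(f_z,f_w)=\Psi(z,w)$. Propositions 9 and 10 prove the theorem for real linear combinations of these functions and constants.

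The closure of their span, in the uniform norm on $\gamma$, contains all real polynomials: take finite differences in $1/z$ at zero. By Runge's theorem it contains every test function.

Integration by parts shows that $B_n$ and $V_n$ are uniformly bounded linear and bilinear forms in this norm. Together with (18), this extends the conclusion to all test functions. ∎

**Proof of Theorem 2.** Apply (18), on a sufficiently small ellipse, to $zw/\{(\lambda-z)(\lambda-w)\}$, including the case $w=\infty$. By (3), locally uniformly,

$$n^{-1}\operatorname{tr}Q-b=O_P(1/n),\qquad \hat\rho-\rho=O_P(1/n).$$

Thus the estimator is well defined with probability tending to one. By (17),

$$\hat O=\frac{O_1}{b(z)b(w)}-\frac{O_2}{2b(z)^2b(w)^2}+o_P(1).$$

By (17) and Montel's theorem, the errors in (15) are tight random holomorphic functions of $(z,w)$ on the exterior of any fixed ellipse around $\mathcal I$. Every subsequential limit vanishes at all negative rational pairs in that region, and hence vanishes identically. So (15) holds locally uniformly in probability, and

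$$\hat O=2\rho-\rho^2-\tfrac12\rho(z,z)\rho(w,w)+\kappa_1+\tfrac12\kappa_2+o_P(1).$$

Adding $\hat U$ gives $\hat\Psi=\Psi+o_P(1)$, and then $\hat\beta=\beta+o_P(1)$. The remaining statements follow from (1) and Theorem 1 by passing to subsequences. ∎

**Proof of Corollary 3.** The statistic is invariant under invertible linear maps, so take $\Sigma=I$ and $0\notin\mathcal I$. At $z=w=0$,

$$Q=I-(h_{ij}),\qquad b=1-c,\qquad a=c,\qquad \hat\rho=c/(1-c).$$

Hence $\hat\Psi(0,0)=\hat v$. Cauchy's formula gives $B_n(\log)=\beta(0)$ and $V_n(\log,\log)=\Psi(0,0)$. The classical Marchenko–Pastur integral is $p\int\log\,dF_n=-p-(n-p)\log(1-c)$.

Finally, $\kappa_1\ge-2c$ and $\kappa_2\ge-2c^2$ at $(0,0)$, so $\Psi(0,0)\ge2c^3/3$. Apply Theorem 2. ∎

## 8. Scope of the assumptions

**Proposition 12.** Suppose $p\le Kn$, $\|\Sigma\|\le K$, and the family

$$\{(x^TAx-\operatorname{tr}A\Sigma)^2/n:\ \|A\|\le1,\ n\ge1\}$$

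is uniformly integrable. Then (A) and (B) hold, possibly with a larger $K$.

*Proof.* Only the second part of (B) needs an argument. Uniform integrability gives, for every $t>0$,

$$\sup_{\|A\|\le1}\Pr(|y^TAy-\operatorname{tr}A\Sigma/n|>t)=o(1/n).\tag{19}$$

By (4) and Chebyshev's inequality, pairs with $|y_1|^2>R$ or $|y_2|^2>R$ contribute $o(n^{-2})$ to $\Pr(|y_1^Ty_2|>\varepsilon)$.

For $|u|^2\le R$, put $\pi(u)=\Pr(|u^Ty_1|>\varepsilon,\ |y_1|^2\le R)$, and put $\pi(u)=0$ otherwise. Let $l=\lfloor n\varepsilon^2/(2RK)\rfloor$. Chebyshev's inequality gives $l\pi\le1/2$.

Let $A$ be the projection onto the span of $l$ independent copies $y_j$ of $y$. Then $\operatorname{tr}A\Sigma/n\le\varepsilon^2/(2R)$. If $|y^Ty_j|>\varepsilon$ and $|y_j|^2\le R$ for some $j$, then $y^TAy>\varepsilon^2/R$. Hence (19) gives

$$\tfrac12\,l\,E\pi(y)\le E\{1-(1-\pi(y))^l\}=o(1/n).$$

So $E\pi(y)=o(n^{-2})$. ∎

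When $p/n$ and $\|\Sigma\|$ are bounded, the proposition covers the following laws.

1. **Independent components.** Let $x=T\zeta$, where $T$ is arbitrary and the $\zeta_j$ are independent and standardized, with uniformly integrable fourth powers. The matrix $T^TAT$ has squared Frobenius norm $O(n)$, so the off-diagonal part of the form has fourth moment $O(n^2)$. For the diagonal part, split $\zeta_j^2-1$ into a bounded centered variable and a centered remainder that is small in $L^2$.

2. **Elliptical laws.** Let $x=r\Sigma^{1/2}u$, with $u$ uniform on the sphere and independent of $r$. Suppose $Er^2=p$ and $(r^2-p)^2/n$ is uniformly integrable. With $D=\Sigma^{1/2}A\Sigma^{1/2}$, the centered form is $(r^2-p)u^TDu+(pu^TDu-\operatorname{tr}D)$. The last term has fourth moment $O(p^2)$.

3. **All centered log-concave laws.** Klartag and Lehec [16] proved $\operatorname{Var}|\zeta|^2\le Cd$ for every isotropic log-concave $\zeta\in\mathbb R^d$. Write a symmetric $D$ as $\int_0^{\|D\|}(1_{D>t}-1_{D<-t})\,dt$ and apply their theorem to each projection. This gives (A). For quadratic polynomials of a log-concave vector, the $L^4$ norm is at most a universal multiple of the $L^2$ norm [2, 4]. This gives uniform integrability.

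### The term $\kappa_2$ is needed

We use a Reed–Muller code; random matrices from codes are studied, for example, in [5]. Let $n=p=4^l$ and index the coordinates by $u\in\mathbb F_4^l$. Put $x_u=(-1)^{\operatorname{Tr}\phi(u)}$, where $\phi$ is a uniformly random polynomial of degree at most two and $\operatorname{Tr}:\mathbb F_4\to\mathbb F_2$ is the trace.

For an even number of points, $E\prod_ix_{u_i}$ equals one if $\sum_iu_iu_i^T=0$, and zero otherwise. In characteristic two this condition implies $\sum_iu_i=0$. Thus $\Sigma=I$. Four distinct points with sum zero have the form $u,u+s,u+t,u+s+t$, and the condition becomes $st^T=ts^T$. It therefore holds exactly when the points form an affine line.

Each product $x_ux_v$ with $u\ne v$ is thus correlated with exactly one other such product. So $\operatorname{Var}(x^TAx)\le4\|A\|_F^2$. Counting the $p(p-1)/12$ lines gives

$$E(x_1^Tx_2)^4=5p^2-4p .$$

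The sixth moment counts $l\times6$ matrices whose rows span a totally isotropic subspace of $\mathbb F_4^6$. Such a subspace has dimension at most three, so $E(x_1^Tx_2)^6=O(p^3)$. Since $|x|^2=p$, (A) and (B) hold, and $\kappa_2=2a^2+o(1)$.

The vectors $x_i$ are uniform on a group under coordinatewise multiplication, so the variables $x_i^Tx_j$, $i<j$, are pairwise independent. It follows that $\operatorname{Var}\operatorname{tr}S^2\to8$. For independent random signs the limit is $4$.

In both models $\Sigma=I$, and every form $x^Th(\Sigma)x$ is constant. No formula involving only $\Sigma$ and the covariances of these forms can therefore cover both. A related extra term occurs for heavy-tailed correlation matrices [17], where (A) fails.

### Condition (B) cannot be dropped

Let $p=n$. Let $x$ be zero with probability $1/n$, and standard Gaussian otherwise. Then (A) holds, and $\operatorname{tr}S-\operatorname{tr}\Sigma$ converges to $N(0,2)$ minus an independent centered Poisson$(1)$ variable. For Gaussian data the limit is $N(0,2)$.

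The law of the first sample dominates $(1-1/n)^n$ times the law of the Gaussian sample. Hence no estimator of the distribution of $\operatorname{tr}S-\operatorname{tr}\Sigma$ is consistent for both.
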